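\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\id}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\stationary}{\rho_{\infty}}
\newcommand{\op}{\mathrm{op}}

\title[$L^2$-convergence of PDMP by velocity reversal]{A short proof of explicit $L^2$-convergence rates for piecewise deterministic Markov processes by velocity reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

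\begin{abstract}
We give a short proof of the $L^2$-convergence rates of Lu and Wang for randomized Hamiltonian Monte Carlo, the zigzag process and the bouncy particle sampler. Reversing the velocity turns each generator into its adjoint. Together with the energy estimate, this symmetry reduces exponential decay to the time-independent inequality $\norm{f}\le\tau\norm{\opL f}$, which we obtain by integrating against one family of test functions. The proof uses no space-time Poincar\'e inequality, modified norm or Gearhart--Pr\"uss theorem. The constants are explicit, and no compactness assumption is needed.
\end{abstract}
\maketitle

\section{Introduction}

Piecewise deterministic Markov processes (PDMPs) sample a probability measure $\ud\mu_U=Z_U^{-1}e^{-U(x)}\ud x$ on $\RR^d$ by giving the position $x$ a velocity $v\in\RR^d$ that jumps at random times. Their equilibrium is $\stationary=\mu_U\otimes\kappa$, where $\kappa$ is the standard Gaussian measure. The expectation $f(t,x,v)$ of an observable $f_0$ solves
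\begin{equation}\label{eqn:pdmp}
  \partial_t f=\opL f,\qquad f(0,\cdot)=f_0,
\end{equation}
with the generator
\begin{equation}\label{eqn:opL}
  \opL=v\cdot\nabla_x-F_0(x)\cdot\nabla_v+\sum_{k=1}^K(v\cdot F_k(x))_+(\B_k-\id)+\gamma(\Pi_v-\id).
\end{equation}
Here $\gamma>0$ is the refreshment rate and $s_+=\max\{s,0\}$. The refreshment and bounce operators are
\[
  \Pi_vf(x)=\int_{\RR^d}f(x,v)\ud\kappa(v),\qquad
  \B_kf(x,v)=f\bigl(x,v-2(v\cdot n_k)n_k\bigr),
\]
where $n_k=F_k/|F_k|$ if $F_k\neq0$ and $n_k=0$ otherwise. We consider three samplers:
\begin{itemize}
\item randomized Hamiltonian Monte Carlo (RHMC) \cite{BS}, with $K=0$ and $F_0=\nabla U$;
\item the zigzag process (ZZ) \cite{BFR}, with $K=d$, $F_0=0$ and $F_k=(\partial_kU)e_k$;
\item the bouncy particle sampler (BPS) \cite{PW,BVD}, with $K=1$, $F_0=0$ and $F_1=\nabla U$.
\end{itemize}
In each case $\sum_{k=0}^KF_k=\nabla U$, and at every $x$ the nonzero vectors among $n_1,\dots,n_K$ are orthonormal.

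Lu and Wang \cite{LW} proved that these processes converge exponentially in $L^2(\stationary)$, at rates that are explicit in $\gamma$, the dimension, the Poincar\'e constant and the curvature of $U$. Following \cite{AAMN,CLW}, they used a Poincar\'e inequality in space and time, which rests on solving a divergence equation with boundary conditions in time. This method was later recast in terms of lifts \cite{EL1,EGHLM}. Our goal is a more elementary proof of their theorem.

Two other routes are known. The modified $L^2$ method \cite{Herau,DMS}, applied to PDMPs in \cite{ADNR}, adds a corrector to the energy. Fan, Li and Lu \cite{FLL} showed that it gives the sharp rate for underdamped Langevin dynamics, and Lu and Luo \cite{LL} carried their corrector over to ZZ and BPS. The second route, due to Eberle and L\"orler \cite{EL2}, starts from an inequality $\norm f\le\tau\norm{\opL f}$, that is, from a bound on the singular value gap of $\opL$. For a general Markov process this controls only time averages. To control the semigroup itself, they estimate the singular value gap of two independent copies of the process and apply Wei's quantitative Gearhart--Pr\"uss theorem \cite{Wei}. We show that for \eqref{eqn:opL} the inequality for a single copy is enough, by an argument of a few lines.

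\subsection*{Notations}
Functions are real valued. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\stationary)$, which contains $L^2(\mu_U)$ as the functions of $x$ alone. Vector- and matrix-valued functions are measured with the Euclidean and Frobenius norms, and $|\cdot|_{\op}$ is the operator norm of a matrix. The subscript in $L^2_0$ indicates mean zero, and $C_b^2$ consists of the functions that are bounded together with their first two derivatives. We set
\[
  f^\perp=f-\Pi_vf,\qquad \J f(x,v)=f(x,-v),\qquad \Lambda u=-\Delta u+\nabla U\cdot\nabla u .
\]
The velocity reversal $\J$ is a symmetric isometry with $\J^2=\id$ and $\J\Pi_v=\Pi_v\J=\Pi_v$. For $u\in C_c^\infty(\RR^d)$ and $h\in C^1(\RR^d)$ we have $\ip{\Lambda u}{h}=\ip{\nabla u}{\nabla h}$.

\subsection{Assumptions and Main Results}
We keep the first two assumptions of \cite{LW}. The third, compactness of the embedding $H^1(\mu_U)\hookrightarrow L^2(\mu_U)$, is not needed.

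\begin{assumption}[Poincar\'e inequality]\label{assump:poincare}
There is $m>0$ such that $m\norm{u-\int u\ud\mu_U}^2\le\norm{\nabla u}^2$ for all $u\in H^1(\mu_U)$.
\end{assumption}

\begin{assumption}\label{assump:hessian}
$U\in C^2(\RR^d)$, and there is $M\ge1$ such that $|\nabla^2U|_{\op}\le M(1+|\nabla U|)$ on $\RR^d$.
\end{assumption}

Equation \eqref{eqn:pdmp} is understood in the same functional setting as in \cite{LW} (see also \cite{DGM,ADNR}). Namely, $\opL$ is the generator of a strongly continuous contraction semigroup $(P_t)_{t\ge0}$ on $L^2(\stationary)$, the space $C_b^2(\RR^{2d})$ is a core of its domain $D(\opL)$, and the solution is $f_t=P_tf_0$.

The curvature of $U$ enters through
\[
  R=\begin{cases}
    0,&\text{if $U$ is convex;}\\
    \sqrt L,&\text{if }\nabla^2U\ge-L\id;\\
    M\sqrt d,&\text{in general,}
  \end{cases}
  \qquad\quad
  R_{ZZ}=\begin{cases}
    \sqrt L,&\text{if }|\nabla^2U|_{\op}\le L;\\
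    M\sqrt d,&\text{in general.}
  \end{cases}
\]
When several cases apply, any of them may be used. Put
\begin{equation}\label{eqn:omega}
  \omega=\begin{cases}
    \sqrt m+R,&\text{for RHMC;}\\
    \sqrt m+R_{ZZ},&\text{for ZZ;}\\
    \sqrt{dm}+R\sqrt d,&\text{for BPS.}
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{assump:poincare} and \ref{assump:hessian}, for each of the three samplers, every $\gamma>0$, every $f_0\in L^2_0(\stationary)$ and every $t\ge0$,
\begin{equation}\label{eqn:decay}
  \norm{P_tf_0}\le2e^{-\nu t}\norm{f_0},\qquad \nu=\frac{m\gamma}{24\,(28\omega+\gamma)^2}.
\end{equation}
\end{theorem}

In particular $\nu\ge Cm\gamma/(\omega+\gamma)^2$ with a universal $C>0$, so Theorem \ref{thm:main} contains every case of \cite[Theorem 1]{LW}. We have not optimized the numerical constants. The choice $\gamma=\omega$ gives a rate of order $m/\omega$. If $m\id\le\nabla^2U\le L\id$, this is $\sqrt m$ for RHMC, $m/\sqrt L$ for ZZ and $\sqrt{m/d}$ for BPS.

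Let us describe the idea. For a reversible semigroup, $\norm{f_t}^2=\ip{f_0}{f_{2t}}$, so the time integral of $\norm{f_t}^2$ is controlled by $\opL^{-1}$. Our processes are reversible up to $\J$, and the identity becomes
\begin{equation}\label{eqn:double}
  \ip{\J f_t}{f_t}=\ip{\J f_0}{f_{2t}}.
\end{equation}
The left side differs from $\norm{f_t}^2$ by at most $2\norm{f_t^\perp}^2$, and this is the quantity that refreshment dissipates. The right side is linear in $f_{2t}$, so its time integral is again controlled by $\opL^{-1}$. Hence $\int_0^\infty\norm{f_t}^2\ud t$ is bounded, and exponential decay follows as in Datko's theorem \cite{Datko}. All remaining estimates are independent of time and involve only smooth, compactly supported functions of $x$. In contrast with \cite{FLL,LL}, there is no corrector to construct, differentiate along the flow and weigh against the energy. In contrast with \cite{EL2}, there is no second copy of the process and no resolvent estimate along the imaginary axis.

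The step that is new, to our knowledge, is this use of \eqref{eqn:double}. The symmetry $\opL^*=\J\opL\J$ itself is classical; see \cite{HHS} for kinetic Fokker--Planck operators and \cite{AL} for PDMPs. The closest use of it that we know is by Sun \cite{Sun}, who compares $\ip{\J f}{f}$ with $\norm f^2$ in the same way to prove resolvent bounds and algebraic decay of derivatives for Langevin dynamics. Bounds on $\opL^{-1}$ such as Theorem \ref{thm:static} below appear in \cite{BFLS,EL2}, and the test function $v\cdot\nabla u$ in our proof is the one underlying \cite{Herau,DMS,ADNR}. The integrations by parts in $x$ are those of \cite[Appendix]{Villani} and \cite{CLW,LW}, and we prove them again here. The Gaussian Poincar\'e inequality replaces the moment expansions of \cite{LW}.

\section{Proofs}

Theorem \ref{thm:main} will be deduced from the following time-independent inequality.

\begin{theorem}\label{thm:static}
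Under Assumptions \ref{assump:poincare} and \ref{assump:hessian}, every $f\in D(\opL)\cap L^2_0(\stationary)$ satisfies
\begin{equation}\label{eqn:static}
  \norm f\le\tau\norm{\opL f},\qquad\text{where}\quad \tau=\frac{2A^2}{\gamma},\quad A=\frac{28\omega+\gamma}{\sqrt m}.
\end{equation}
\end{theorem}

We start with two standard lemmas, one on $\mu_U$ and one on $\opL$, and include their proofs for completeness.

\begin{lemma}\label{lem:space}
\begin{enumerate}
\item For $g\in C_c^\infty(\RR^d)$ and $1\le j\le d$,
\begin{equation}\label{eqn:ibp}
  \norm{g\,\partial_jU}^2\le4\norm{\partial_jg}^2+2\int g^2\,\partial_{jj}U\ud\mu_U .
\end{equation}
Moreover, $|\nabla U|\in L^2(\mu_U)$.
\item The space $\Lambda C_c^\infty(\RR^d)$ is dense in $L^2_0(\mu_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi_n\in C_c^\infty(\RR^d)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $\{|x|\le n\}$ and $|\nabla\chi_n|\le1/n$.

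(1) Integration by parts and Young's inequality give \eqref{eqn:ibp}:
\[
  \norm{g\,\partial_jU}^2=\int\partial_j(g^2\partial_jU)\ud\mu_U
  \le\tfrac12\norm{g\,\partial_jU}^2+2\norm{\partial_jg}^2+\int g^2\,\partial_{jj}U\ud\mu_U .
\]
Taking $g=\chi_n$ and summing over $j$, we get $\norm{\chi_n\nabla U}^2\le4+2dM(1+\norm{\chi_n\nabla U})$. So $\norm{\chi_n\nabla U}$ is bounded in $n$, and Fatou's lemma applies.

(2) Let $h\in L^2_0(\mu_U)$ be orthogonal to $\Lambda C_c^\infty$. Then $\Delta(he^{-U})=-\nabla\cdot(he^{-U}\nabla U)\in H^{-1}_{\rm loc}$, so $h\in H^1_{\rm loc}$ by interior regularity for the Laplacian. Thus $\int\nabla h\cdot\nabla u\ud\mu_U=0$ for all compactly supported $u\in H^1$. The choice $u=\chi_n^2h$ gives $\norm{\chi_n\nabla h}\le2\norm{h\nabla\chi_n}\to0$. Hence $h$ is constant, and therefore zero.
\end{proof}

Let $\mathcal C\supset C_b^2$ be the class of $f\in C^1(\RR^{2d})$ for which $(|f|+|\nabla_{x,v}f|)/(1+|v|)$ is bounded. For $f\in\mathcal C$, formula \eqref{eqn:opL} defines a function $\opL f\in L^2(\stationary)$, because $|\nabla U|\in L^2(\mu_U)$.

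\begin{lemma}\label{lem:gen}
If $f,g\in\mathcal C$, or if $f,g\in D(\opL)$, then
\begin{align}
  \ip{\opL f}{\J g}&=\ip{\J f}{\opL g},\label{eqn:sym}\\
  \gamma\norm{f^\perp}^2&\le-\ip{f}{\opL f}.\label{eqn:diss}
\end{align}
\end{lemma}

\begin{proof}
Since $C_b^2$ is a core, it suffices to work on $\mathcal C$, where all the integrals below converge absolutely. Write $X=v\cdot\nabla_x-F_0\cdot\nabla_v$ and $\lambda_k^\pm=(\pm v\cdot F_k)_+$, and let $*$ denote formal adjoints in $L^2(\stationary)$. Integration by parts gives
\[
  X^*=-X+v\cdot(\nabla U-F_0)=-X+\sum_{k=1}^K(\lambda_k^+-\lambda_k^-).
\]
The $k$th reflection preserves $\kappa$ and exchanges $\lambda_k^+$ with $\lambda_k^-$, so $(\lambda_k^+\B_k)^*=\lambda_k^-\B_k$. Therefore
\[
  \opL^*=-X+\sum_{k=1}^K\lambda_k^-(\B_k-\id)+\gamma(\Pi_v-\id)=\J\opL\J,
\]
which is \eqref{eqn:sym}. Averaging $\opL$ and $\opL^*$, we find
\[
  \ip f{\opL f}=\frac12\sum_{k=1}^K\int|v\cdot F_k|\,(f\B_kf-f^2)\ud\stationary-\gamma\norm{f^\perp}^2 .
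\]
Each integral is nonpositive by Cauchy--Schwarz, since the $k$th reflection preserves the measure $|v\cdot F_k|\ud\stationary$.
\end{proof}

The three samplers differ only in the next estimate, whose proof is deferred to Sections \ref{sec:rhmc}--\ref{sec:bps}.

\begin{lemma}\label{lem:HS}
Let $u\in C_c^\infty(\RR^d)$ with $\norm{\Lambda u}=1$. Set $H=\norm{\nabla^2u}$ and $S=\bigl(\sum_{k=1}^K\norm{F_k\cdot\nabla u}^2\bigr)^{1/2}$. Then
\[
  \norm{\nabla u}\le\frac1{\sqrt m}\qquad\text{and}\qquad 2H+3S\le\frac{27\omega}{\sqrt m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Since $C_b^2$ is a core and $\opL1=0$, we may assume that $f\in C_b^2$, with mean zero. Take $u$ as in Lemma \ref{lem:HS} and let $w=v\cdot\nabla u\in\mathcal C$. Then $\J w=-w$, $\norm w=\norm{\nabla u}$, and by \eqref{eqn:opL}
\[
  \opL w=v\cdot(\nabla^2u)v-F_0\cdot\nabla u-2\sum_{k=1}^K(v\cdot n_k)_+^2\,F_k\cdot\nabla u-\gamma\,v\cdot\nabla u .
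\]
For a unit vector $n$ we have $\int(v\cdot n)_+^2\ud\kappa=\frac12$. Hence
\[
  \Pi_v\opL w=\Delta u-\sum_{k=0}^KF_k\cdot\nabla u=-\Lambda u .
\]
For the rest of $\opL w$ we use the Gaussian Poincar\'e inequality $\norm{h^\perp}\le\norm{\nabla_vh}$. Since the nonzero $n_k$ are orthonormal,
\begin{align*}
  \norm{(\opL w)^\perp}
  &\le\Bigl\lVert2(\nabla^2u)v-4\sum_{k=1}^K(v\cdot n_k)_+(F_k\cdot\nabla u)\,n_k-\gamma\nabla u\Bigr\rVert\\
  &\le2H+\sqrt8\,S+\gamma\norm{\nabla u}\le A-1 .
\end{align*}
The last step uses Lemma \ref{lem:HS} and $\omega\ge\sqrt m$. Now \eqref{eqn:sym} with $g=w$ gives
\[
  \ip{\Pi_vf}{\Lambda u}=\ip{\opL f}{w}+\ip{\J f^\perp}{(\opL w)^\perp}
  \le\frac{\norm{\opL f}}{\sqrt m}+(A-1)\norm{f^\perp}.
\]
By Lemma \ref{lem:space}(2), the supremum of the left side over $u$ is $\norm{\Pi_vf}$. We add $\norm{f^\perp}$ and use $\gamma\norm{f^\perp}^2\le\norm f\norm{\opL f}$, which follows from \eqref{eqn:diss}:
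\[
  \norm f\le\frac{\norm{\opL f}}{\sqrt m}+A\norm{f^\perp}
  \le\frac{\norm{\opL f}}{\sqrt m}+\frac{A^2}{2\gamma}\norm{\opL f}+\frac12\norm f .
\]
This proves \eqref{eqn:static}, because $A^2\ge(1+\gamma/\sqrt m)^2\ge2\gamma/\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By density we may assume $f_0\in D(\opL)\cap L^2_0(\stationary)$. Then $f_t=P_tf_0$ stays in this space, since \eqref{eqn:sym} with $g=1$ shows that the mean is conserved. By \eqref{eqn:sym}, the function $s\mapsto\ip{\J f_{t-s}}{f_{t+s}}$ has zero derivative on $[0,t]$, which proves \eqref{eqn:double}. Consequently
\begin{equation}\label{eqn:key}
  \norm{f_t}^2=\ip{\J f_t}{f_t}+\ip{f_t^\perp-\J f_t^\perp}{f_t^\perp}
  \le\ip{\J f_0}{f_{2t}}+2\norm{f_t^\perp}^2 .
\end{equation}
We integrate over $t\in(0,T)$. By \eqref{eqn:diss}, $2\gamma\int_0^T\norm{f_t^\perp}^2\ud t\le\norm{f_0}^2$. The function $g=\int_0^{2T}f_t\ud t$ lies in $D(\opL)\cap L^2_0(\stationary)$ and satisfies $\opL g=f_{2T}-f_0$, so $\norm g\le2\tau\norm{f_0}$ by Theorem \ref{thm:static}. As $\norm{f_t}$ is nonincreasing,
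\begin{equation}\label{eqn:datko}
  T\norm{f_T}^2\le\int_0^T\norm{f_t}^2\ud t
  \le\frac12\ip{\J f_0}{g}+\frac1\gamma\norm{f_0}^2
  \le\Bigl(\tau+\frac1\gamma\Bigr)\norm{f_0}^2 .
\end{equation}
Since $1/\gamma\le\tau$, the choice $T=8\tau$ gives $\norm{f_T}\le\frac12\norm{f_0}$. Iterating,
\[
  \norm{f_t}\le2^{-\lfloor t/(8\tau)\rfloor}\norm{f_0}\le2e^{-t/(12\tau)}\norm{f_0},
\]
and $1/(12\tau)=\nu$.
\end{proof}

\begin{remark}
The estimate \eqref{eqn:datko} holds for any $\tau$ satisfying $\norm f\le\tau\norm{\opL f}$ on $D(\opL)\cap L_0^2(\stationary)$, and uses nothing else about $\opL$ but Lemma \ref{lem:gen}. Conversely, a bound $\norm{P_tf}\le C_0e^{-\nu t}\norm f$ on $L^2_0(\stationary)$ gives $f=-\int_0^\infty P_t\opL f\ud t$, and hence that inequality with $\tau=C_0/\nu$. So the reduction to Theorem \ref{thm:static} loses only a universal factor and the mean refreshment time $1/\gamma$.
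\end{remark}

It remains to prove Lemma \ref{lem:HS}. Its first claim follows from Assumption \ref{assump:poincare}, because
\[
  \norm{\nabla u}^2=\Bigl\langle u-\int u\ud\mu_U,\Lambda u\Bigr\rangle\le\frac{\norm{\nabla u}}{\sqrt m}.
\]
For the second claim, put $Q=\int|\nabla^2U|_{\op}|\nabla u|^2\ud\mu_U$. Pairing $\partial_j\Lambda u=\Lambda\partial_ju+\nabla\partial_jU\cdot\nabla u$ with $\partial_ju$ and summing over $j$ gives Bochner's identity
\begin{equation}\label{eqn:bochner}
  H^2=1-\int\nabla u\cdot(\nabla^2U)\nabla u\ud\mu_U\le1+Q .
\end{equation}
To bound $Q$, let $Y=\bigl\lVert|\nabla U||\nabla u|\bigr\rVert$. Summing \eqref{eqn:ibp} with $g=\partial_ku$ over all $j$ and $k$, we obtain $Y^2\le4H^2+2dQ\le4+6dQ$. By Assumption \ref{assump:hessian} and Young's inequality,
\[
  Q\le\frac Mm+\frac{MY}{\sqrt m}\le\frac Mm+\frac{3dM^2}m+\frac{Y^2}{12d}\le\frac{4dM^2}{m}+\frac13+\frac Q2 .
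\]
Since $Q$ is finite, it follows that
\begin{equation}\label{eqn:Q}
  Q\le1+\frac{8dM^2}{m}.
\end{equation}

\subsection{Randomized Hamiltonian Monte Carlo}\label{sec:rhmc}
If $\nabla^2U\ge-L\id$ with $L\ge0$, the identity in \eqref{eqn:bochner} gives $H^2\le1+L/m$. In general, \eqref{eqn:bochner} and \eqref{eqn:Q} give $H^2\le2+8dM^2/m$. Thus in all three cases of the definition of $R$,
\begin{equation}\label{eqn:H}
  H\le3\Bigl(1+\frac R{\sqrt m}\Bigr).
\end{equation}
For RHMC we have $S=0$, so $2H+3S\le6\omega/\sqrt m$.

\subsection{The zigzag process}\label{sec:zz}
If $|\nabla^2U|_{\op}\le L$, then $Q\le L/m$. Together with \eqref{eqn:Q}, this shows that $Q\le1+8R_{ZZ}^2/m$ in both cases of the definition of $R_{ZZ}$. Hence $H\le3\omega/\sqrt m$ by \eqref{eqn:bochner}. Summing \eqref{eqn:ibp} with $g=\partial_ku$ and $j=k$ over $k$ gives
\[
  S^2=\sum_{k=1}^d\norm{\partial_kU\,\partial_ku}^2\le4H^2+2Q\le4+6Q\le10+\frac{48R_{ZZ}^2}{m}.
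\]
So $S\le7\omega/\sqrt m$ and $2H+3S\le27\omega/\sqrt m$.

\subsection{Bouncy particle sampler}\label{sec:bps}
Here $F_1\cdot\nabla u=\Lambda u+\Delta u$ and $\norm{\Delta u}\le\sqrt d\,H$. By \eqref{eqn:H}, $S\le1+\sqrt d\,H\le4\omega/\sqrt m$, and so $2H+3S\le18\omega/\sqrt m$. This completes the proof of Lemma \ref{lem:HS}.\qed

\end{document}
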